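\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hUC}{h_{top}^{UC}}
\newcommand{\hP}{h_{top}^{P}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Entropies of saturated sets via random orbit segments]{Upper capacity and packing entropies of saturated sets via random orbit segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,T)$ have the almost product property, and let $G_K$ be the saturated set of a nonempty compact connected set $K$ of invariant measures. Hou, Tian and Zhang proved that
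\[
\hUC(T,G_K)=h_{top}(T,X)\quad\text{and, for convex }K,\quad \hP(T,G_K)=\sup_{\mu\in K}h(T,\mu),
\]
together with local and transitive versions of both formulas. We give a short self-contained proof of these results, which also shows that convexity is not needed. We concatenate independent random orbit segments of lengths $1,2,3,\dots$. The strong law of large numbers places the points that trace them in $G_K$, and the zero--one law and Fano's inequality give the lower bounds. Ergodic measures play no role.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and main theorems}

Let $T$ be a continuous self-map of a compact metric space $(X,d)$; we call $(X,T)$ a topological dynamical system (TDS). We write $\cM(X)$ for the Borel probability measures with the weak$^*$ topology, $\cM(X,T)$ for the invariant ones, and $h(T,\mu)$ for the Kolmogorov--Sinai entropy. Entropies are allowed to be infinite.

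For $x\in X$, let $M_x$ be the set of limit points of the empirical measures $P_n(x):=\frac1n\sum_{t<n}\delta_{T^tx}$. The \emph{saturated set} of a nonempty compact connected set $K\subseteq\cM(X,T)$ is
\[
G_K:=\{x\in X:M_x=K\}.
\]
Bowen \cite{Bowen} showed that the generic points of an ergodic measure $\mu$ form a set of entropy $h(T,\mu)$, and Sigmund \cite{Sig} showed that specification implies $G_K\neq\emptyset$. Pfister and Sullivan \cite{PS} introduced the almost product property. Combining it with uniform separation, they found that the Bowen entropy of $G_K$ is $\inf_{\mu\in K}h(T,\mu)$. Huang, Tian and Wang \cite{HTW} then treated $G_K^T$, the set of transitive points in $G_K$. For the packing entropy $\hP$ of Feng and Huang \cite{FH} the infimum becomes a supremum, as Zhou, Chen and Cheng \cite{ZCC} proved for expansive systems with specification.

Hou, Tian and Zhang \cite{HTZ} computed both the packing entropy and the upper capacity entropy $\hUC$ of $G_K$ from the almost product property alone. Our purpose is to give a simpler proof of their two main theorems. Let $\omega_T(x)$ be the omega limit set of $x$. Let $C_T(X)$ be the \emph{measure center}, the closure of the union of the supports of all invariant measures. Put
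\[
Z_K:=G_K\cap\{x\in X:C_T(X)\subseteq\omega_T(x)\}.
\]

\begin{theorem}\label{thm:UC}
Let $(X,T)$ have the almost product property, and let $K\subseteq\cM(X,T)$ be nonempty, compact and connected.
\begin{itemize}
\item If an open set $U$ meets $C_T(X)$, then each of the sets $Z_K\cap U$, $Z_K$, $G_K\cap U$ and $G_K$ has upper capacity entropy $h_{top}(T,X)$.
\item If some invariant measure has full support, then the same is true of $G_K^T\cap U$, $G_K^T$, $G_K\cap U$ and $G_K$ for every nonempty open set $U$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:P}
Let $(X,T)$ have the almost product property, and let $K\subseteq\cM(X,T)$ be nonempty, compact and connected.
\begin{itemize}
\item If an open set $U$ meets $C_T(X)$, then each of the sets $Z_K\cap U$, $Z_K$, $G_K\cap U$ and $G_K$ has packing entropy $\sup_{\mu\in K}h(T,\mu)$.
\item If some invariant measure has full support, then the same is true of $G_K^T\cap U$, $G_K^T$, $G_K\cap U$ and $G_K$ for every nonempty open set $U$.
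\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{HTZ}, except that the second is stated there only for convex $K$.
\end{remark}

\subsection{Method and related work}

The proofs in \cite{HTZ} use two Moran constructions, each with several inductively chosen sequences of parameters. They rely on Hamming-separated sets for ergodic measures, approximation by finite combinations of ergodic measures, entropy density, density of almost periodic points in $C_T(X)$, and an inequality of \cite{FH} for local entropies. The nonemptiness of $G_K$ and the upper bound for $\hP$ are taken from \cite{PS} and \cite{ZCC}. The later work of Ji, Li and Yang \cite{JLY} on metric mean dimension also proceeds by ergodic approximation and a Moran construction.

We use none of these results. Instead of selecting typical orbit segments, we sample them. Choose independent points $y_j$ with invariant laws $\nu_j$, and follow the orbit of $y_j$ for $j$ steps. A single segment need not resemble $\nu_j$, but the strong law of large numbers controls the concatenation. Independence also makes the Shannon entropies of the segments add up. Neither fact requires ergodicity. This gives one estimate, Proposition \ref{prop:key}, from which both lower bounds follow. The results we quote are the textbook facts of Section \ref{sec:facts}.

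Several ingredients have earlier sources. Product measures with varying factors are a classical tool for sets with prescribed digit frequencies; see \cite{Caj}. Slowly moving chains of measures and tracing by nested compact sets are as in \cite{Sig,PS}. Our use of Fano's inequality is the usual converse argument of rate distortion theory \cite{CT}; see \cite{LT} for rate distortion in topological dynamics. Lemma \ref{lem:pack} is the known dynamical form of Tricot's description of packing dimension \cite{Tri}; see for instance \cite[Appendix A]{Din}. Lemma \ref{lem:upper} is a standard counting bound of the kind used in \cite{Bowen,PS,ZCC}. Localizing to $U$ by preimages, and computing $\hUC$ on a dense subset, are ideas found in \cite{HTW,HTZ}. The passage to a subsystem in Section \ref{sec:pfUC} is in the spirit of \cite{WOC}, where almost specification is shown to pass to the measure center.

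Section \ref{sec:prelim} contains the definitions and the tracing lemma. The random construction and Theorem \ref{thm:UC} occupy Section \ref{sec:UC}, and Theorem \ref{thm:P} is proved in Section \ref{sec:P}.

\section{Preliminary}\label{sec:prelim}

Fix a sequence $(\varphi_i)_{i\ge1}$ of Lipschitz functions that is dense in the unit ball of $C(X)$. We metrize $\cM(X)$ by $D(\alpha,\beta):=\sum_i2^{-i}|\int\varphi_i\,d\alpha-\int\varphi_i\,d\beta|$. This metric is bounded by $2$ and convex in each variable.

\subsection{Entropies for subsets}

Put $d_n(x,x'):=\max_{t<n}d(T^tx,T^tx')$. A set is \emph{$(n,\epsilon)$-separated} if $d_n(x,x')>\epsilon$ for any two of its points. Let $s_n(Y,\epsilon)$ be the largest cardinality of such a subset of $Y$.

\begin{definition}
The \emph{upper capacity entropy} of $Y\subseteq X$ is
\[
\hUC(T,Y):=\sup_{\epsilon>0}c(Y,\epsilon),\quad\text{where}\quad c(Y,\epsilon):=\limsup_{n\to\infty}\frac1n\log s_n(Y,\epsilon).
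\]
In particular, $\hUC(T,X)=h_{top}(T,X)$.
\end{definition}

For all $q\ge0$ we have
\begin{equation}\label{eq:c}
c(\overline Y,\epsilon)=c(Y,\epsilon)\quad\text{and}\quad c(T^{-q}Y,\epsilon)\le c(Y,\epsilon).
\end{equation}
The equality holds because separation is an open condition. For the inequality with $q\geq1$, split $X$ into finitely many pieces of $d_q$-diameter at most $\epsilon$. On each piece, $T^q$ sends $(n+q,\epsilon)$-separated sets injectively to $(n,\epsilon)$-separated sets. Hence $s_{n+q}(T^{-q}Y,\epsilon)$ is at most a constant times $s_n(Y,\epsilon)$.

\begin{definition}
Let $P^s_{N,\epsilon}(Y)$ be the supremum of $\sum_ie^{-sn_i}$ over all finite or countable disjoint families of balls $\{x:d_{n_i}(x,x_i)\le\epsilon\}$ with $x_i\in Y$ and $n_i\ge N$. Set
\[
P^s_\epsilon(Y):=\lim_{N\to\infty}P^s_{N,\epsilon}(Y),\qquad
\mathcal P^s_\epsilon(Z):=\inf\Big\{\sum_{i=1}^\infty P^s_\epsilon(Y_i):Z\subseteq\bigcup_{i=1}^\infty Y_i\Big\}.
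\]
The \emph{packing entropy} of $Z$ is $\hP(T,Z):=\sup_{\epsilon>0}\inf\{s\ge0:\mathcal P^s_\epsilon(Z)=0\}$.
\end{definition}

Both entropies are monotone under inclusion.

\subsection{Almost product property}

Let $g:\mathbb N\to\mathbb N$ be nondecreasing and unbounded, with $g(n)<n$ and $g(n)/n\to0$. Let $m:(0,\infty)\to\mathbb N$ be nonincreasing. Write $B_n(g;x,\epsilon)$ for the closed set of points $x'$ such that $d(T^tx,T^tx')\le\epsilon$ for all but at most $g(n)$ of the times $0\le t<n$. A \emph{product set} of length $\ell_1+\dots+\ell_k$ is a set
\[
\bigcap_{i=1}^kT^{-(\ell_1+\dots+\ell_{i-1})}B_{\ell_i}(g;x_i,\epsilon_i),\qquad x_i\in X,\quad\epsilon_i>0,\quad\ell_i\ge m(\epsilon_i).
\]

\begin{definition}[\cite{PS}]
$(X,T)$ has the \emph{almost product property} if, for some such $g$ and $m$, every product set is nonempty.
\end{definition}

For $j\ge1$ put $t_j:=j(j-1)/2$. The blocks $I_j:=[t_j,t_{j+1})$ partition the nonnegative integers, and $I_j$ has length $j$. The \emph{concatenation} of a sequence $\by=(y_j)_{j\ge1}$ in $X$ is
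\[
\xi_t:=T^{t-t_j}y_j\qquad(t\in I_j).
\]
We say that $x$ \emph{traces} $\by$ if $\frac1j\sum_{t\in I_j}d(T^tx,\xi_t)\to0$. Since $j/t_j\to0$, this implies
\begin{equation}\label{eq:mean}
\frac1n\sum_{t<n}d(T^tx,\xi_t)\to0.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $(X,T)$ have the almost product property. For every sequence $\by$, every product set contains a point that traces $\by$.
\end{lemma}

\begin{proof}
Let $S$ be a product set of length $\ell$. Let $\epsilon_j\to0$ so slowly that $m(\epsilon_j)\le j$ for all $j\ge J$, and enlarge $J$ so that $t_J-\ell>m(1)$. The sets
\[
S\cap T^{-\ell}B_{t_J-\ell}(g;y_1,1)\cap\bigcap_{j=J}^rT^{-t_j}B_j(g;y_j,\epsilon_j),\qquad r\ge J,
\]
are product sets. They are therefore nonempty, and they are compact and decreasing in $r$. For a common point $x$ and $j\ge J$, the average of $d(T^tx,\xi_t)$ over $I_j$ is at most $\epsilon_j+\operatorname{diam}(X)\,g(j)/j$, which tends to $0$.
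\end{proof}

\subsection{Classical facts}\label{sec:facts}

For a finite Borel partition $\cA$, write $\cA^n:=\bigvee_{t<n}T^{-t}\cA$. Recall from \cite{Wal} that
\[
h(T,\mu,\cA)=\inf_n\tfrac1nH_\mu(\cA^n),\qquad h(T,\mu)=\sup_\cA h(T,\mu,\cA),
\]
and that $h_{top}(T,X)=\sup_{\mu\in\cM(X,T)}h(T,\mu)$ by the variational principle. We also use the following; see \cite{Dur,CT}.
\begin{itemize}
\item \emph{Strong law.} If $W_j$ are independent with mean zero, $0<b_j\uparrow\infty$ and $\sum_j\EE W_j^2/b_j^2<\infty$, then $(W_1+\dots+W_j)/b_j\to0$ almost surely.
\item \emph{Borel--Cantelli lemma.} If the probabilities of a sequence of independent events have infinite sum, then almost surely infinitely many of the events occur.
\item \emph{Zero--one law.} For a countable product of probability measures, a measurable set that is invariant under changes of finitely many coordinates has measure $0$ or $1$.
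\item \emph{Fano's inequality.} Let $V$ take values in $\{1,\dots,p\}$, let $w$ take finitely many values, and let $f$ be any function. Then $H(V\mid w)\le\Phi_p(\PP(V\ne f(w)))$, where
\[
\Phi_p(q):=-q\log q-(1-q)\log(1-q)+q\log p.
\]
\end{itemize}
The function $\Phi_p$ is continuous and concave on $[0,1]$, increasing on $[0,\frac12]$, and zero at $0$.

\section{Upper capacity entropy formula}\label{sec:UC}

\subsection{Some lemmas}

In this subsection $(X,T)$ has the almost product property, $K\subseteq\cM(X,T)$ is nonempty, compact and connected, and $\mu\in K$.

Since $K$ is compact and connected, for each $r\geq1$ it contains a finite $1/r$-dense chain that starts and ends at $\mu$ and has steps shorter than $1/r$. Listing these chains in turn gives a sequence $(\alpha_k)_{k\ge1}$ in $K$ such that
\begin{equation}\label{eq:chain}
\begin{gathered}
D(\alpha_k,\alpha_{k+1})\to0,\qquad\alpha_k=\mu\text{ for infinitely many }k,\\
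\text{and the set of limit points of }(\alpha_k)\text{ is }K.
\end{gathered}
\end{equation}
Next, every member of a countable base that meets $C_T(X)$ has positive mass for some invariant measure. A convex combination of these measures with positive weights is an invariant measure $\lambda$ that is positive on every open set meeting $C_T(X)$.

Let $y_1,y_2,\dots$ be independent random points of $X$, where $y_j$ has law
\[
\nu_j:=\begin{cases}\lambda&\text{if }j=k!\text{ for some }k,\\ \alpha_k&\text{if }k!<j<(k+1)!.\end{cases}
\]
Let $(\xi_t)$ be their concatenation, and let $\theta_t$ be the law of $\xi_t$. By invariance, $\theta_t=\nu_j$ for $t\in I_j$. Put $\tau_k:=t_{k!}$. Then $\theta_t=\alpha_k$ on the interval
\[
R_k:=\bigcup_{k!<j<(k+1)!}I_j=[\tau_k+k!,\tau_{k+1}),
\]
and
\begin{equation}\label{eq:growth}
k!/\tau_k\to0,\qquad\tau_k/\tau_{k+1}\to0,\qquad|R_k|/\tau_{k+1}\to1.
\end{equation}

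\begin{lemma}\label{lem:typical}
For almost every $\by$, all points that trace $\by$ lie in $Z_K$.
\end{lemma}

\begin{proof}
Put $\bar\theta_n:=\frac1n\sum_{t<n}\theta_t$. If $\tau_k<n\le\tau_{k+1}$, then all but at most $\tau_{k-1}+2\cdot k!=o(n)$ of the times $t<n$ lie in $R_{k-1}\cup R_k$. Thus
\[
D(\bar\theta_n,\alpha_k)\le D(\alpha_{k-1},\alpha_k)+o(1),
\]
and by \eqref{eq:chain} the set of limit points of $(\bar\theta_n)$ is $K$.

For each $i$, the variables $W_j:=\sum_{t\in I_j}\big(\varphi_i(\xi_t)-\int\varphi_i\,d\theta_t\big)$ are independent, have mean zero and satisfy $|W_j|\le2j$. The strong law applies with $b_j=t_{j+1}$. Since $j/t_j\to0$, it shows that almost surely
\[
\frac1n\sum_{t<n}\varphi_i(\xi_t)-\int\varphi_i\,d\bar\theta_n\to0\quad\text{for all }i.
\]
If $x$ traces such a $\by$, then \eqref{eq:mean} allows us to replace $\xi_t$ by $T^tx$. Hence $D(P_n(x),\bar\theta_n)\to0$, and $M_x=K$.

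Now let $z\in C_T(X)$ and $r\ge1$. The $1$-Lipschitz function $\psi:=\max\{0,\frac1r-d(\cdot,z)\}$ has $\gamma:=\int\psi\,d\lambda>0$. For $j=1!,2!,\dots$, the averages $\frac1j\sum_{t\in I_j}\psi(\xi_t)$ are independent, lie in $[0,1]$ and have mean $\gamma$. So each is at least $\gamma/2$ with probability at least $\gamma/2$. By Borel--Cantelli, almost surely infinitely many of them are at least $\gamma/2$. In that case every $x$ tracing $\by$ has $\psi(T^tx)>0$, that is $d(T^tx,z)<1/r$, for infinitely many $t$. Taking all $r$, and all $z$ in a countable dense subset of $C_T(X)$, gives $C_T(X)\subseteq\omega_T(x)$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $U$ be an open set meeting $C_T(X)$, and let $s<h(T,\mu)$. There is $\epsilon>0$ such that every finite or countable cover of $Z_K\cap U$ has a member $Y$ with $c(Y,\epsilon)>s$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the choice of $\epsilon$.} Take a Borel partition $\cA=\{A_1,\dots,A_p\}$ with $h:=h(T,\mu,\cA)>s$, and write $a(x)=i$ for $x\in A_i$. Fix $\eta\in(0,\frac16)$ with $\Phi_p(3\eta)<h-s$. Choose compact sets $Q_i\subseteq A_i$ with $\mu(\bigcup_iQ_i)>1-\eta$, and $\delta>0$ such that their open $\delta$-neighborhoods are disjoint. Let $b:X\to\{1,\dots,p\}$ be a Borel map equal to $i$ on the neighborhood of $Q_i$.

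If $x\in\bigcup_iQ_i$ and $d(x,x')<\delta$, then $a(x)=b(x')$. By Markov's inequality, any random points $\zeta,\zeta'$ such that $\zeta$ has law $\mu$ satisfy
\begin{equation}\label{eq:error}
\PP\big(a(\zeta)\ne b(\zeta')\big)\le\eta+\EE\,d(\zeta,\zeta')/\delta.
\end{equation}
Set $\epsilon:=\eta\delta$.

\smallskip
\textbf{Step 2: one set follows almost every concatenation.} Let $\{Y_i\}$ cover $Z_K\cap U$. We have $TZ_K\subseteq Z_K$, and every orbit in $Z_K$ enters $U$. So the countably many sets $T^{-q}Y_i$, $q\ge0$, cover $Z_K$. By \eqref{eq:c}, it suffices to find a set $Y$ among these with $c(Y,\epsilon)>s$.

For each nonempty $Y$ among them, put
\[
\rho_n(Y):=\inf_{x\in Y}\frac1n\sum_{t<n}d(T^tx,\xi_t).
\]
This is a continuous function of $\by$. Changing finitely many $y_j$ changes it by $O(1/n)$, so the event $\{\rho_n(Y)\to0\}$ has probability $0$ or $1$. By Lemmas \ref{lem:trace} and \ref{lem:typical}, almost every $\by$ is traced by a point of $Z_K$. By \eqref{eq:mean}, almost every $\by$ therefore belongs to one of these countably many events. Hence one of them has probability $1$. Fix the corresponding $Y$. By bounded convergence, $\EE\rho_n(Y)\to0$.

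Let $E_n\subseteq Y$ be an $(n,\epsilon)$-separated set of cardinality $s_n(Y,\epsilon)$. Every point of $Y$ is within $d_n$-distance $\epsilon$ of $E_n$. Let $w_n$ be the random point of $E_n$ that minimizes $\sum_{t<n}d(T^tw_n,\xi_t)$, with ties broken by a fixed order. Then
\begin{equation}\label{eq:dist}
\frac1n\sum_{t<n}\EE\,d(T^tw_n,\xi_t)\le\epsilon+\EE\rho_n(Y)=\epsilon+o(1).
\end{equation}

\smallskip
\textbf{Step 3: counting.} Let $k\to\infty$ through the indices with $\alpha_k=\mu$, and put $n=\tau_{k+1}$. For $t\in R_k$ the point $\xi_t$ has law $\mu$. By \eqref{eq:growth}, \eqref{eq:error} and \eqref{eq:dist}, the average over $t\in R_k$ of $\PP\big(a(\xi_t)\ne b(T^tw_n)\big)$ is at most $2\eta+o(1)$, hence eventually at most $3\eta$. Fano's inequality and the concavity of $\Phi_p$ give
\begin{align*}
H\big((a(\xi_t))_{t\in R_k}\big)&\le H(w_n)+\sum_{t\in R_k}H\big(a(\xi_t)\mid w_n\big)\\
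&\le\log s_n(Y,\epsilon)+|R_k|\,\Phi_p(3\eta).
\end{align*}
On the other hand, the blocks are independent, so
\[
H\big((a(\xi_t))_{t\in R_k}\big)=\sum_{k!<j<(k+1)!}H_\mu(\cA^j)\ge|R_k|\,h.
\]
Since $|R_k|/n\to1$, we obtain $c(Y,\epsilon)\ge h-\Phi_p(3\eta)>s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:UC}}\label{sec:pfUC}

\textbf{First assertion.} All four sets lie between $Z_K\cap U$ and $X$, so we only need $\hUC(T,Z_K\cap U)\ge h_{top}(T,X)$.

Let $X':=\overline{Z_K}$, a compact set with $TX'\subseteq X'$. By Lemmas \ref{lem:trace} and \ref{lem:typical}, every product set of $X$ meets $X'$. Thus the subsystem $(X',T)$ has the almost product property, with the same $g$ and $m$. It contains the omega limit set of any point of $Z_K$, and so it contains $C_T(X)$. Consequently $X'$ and $X$ have the same invariant measures and the same measure center.

Take any $\nu\in\cM(X,T)$ and $s<h(T,\nu)$. Apply Proposition \ref{prop:key} to the system $(X',T)$, with $\{\nu\}$ in place of $K$, with the relatively open set $U\cap X'$, and with the cover whose only member is $U\cap X'$. We get $c(U\cap X',\epsilon)>s$ for some $\epsilon>0$. Since $U$ is open, $U\cap X'\subseteq\overline{Z_K\cap U}$, so \eqref{eq:c} gives $c(Z_K\cap U,\epsilon)>s$. Hence $\hUC(T,Z_K\cap U)\ge h(T,\nu)$ for every $\nu$, and the variational principle finishes the proof.

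\smallskip
\textbf{Second assertion.} Here $C_T(X)=X$. So every nonempty open set meets $C_T(X)$, and $Z_K\subseteq G_K^T\subseteq G_K$. The claim follows from the first assertion by monotonicity.\qed

\section{Packing entropy formula}\label{sec:P}

\subsection{Some lemmas}

The two lemmas below hold for any TDS.

\begin{lemma}\label{lem:pack}
Let $Z\subseteq X$ and $s\ge0$. Consider the following condition:
\begin{itemize}
\item[$(*)$] for every $\epsilon>0$, the set $Z$ has a countable cover $\{Y_i\}$ with $c(Y_i,\epsilon)\le s$ for all $i$.
\end{itemize}
If $\hP(T,Z)<s$, then $(*)$ holds. If $(*)$ holds, then $\hP(T,Z)\le s$.
\end{lemma}

\begin{proof}
If $\hP(T,Z)<s$, then $Z$ has a countable cover by sets with $P^s_{\epsilon/2}(Y_i)<\infty$. The closed $d_n$-balls of radius $\epsilon/2$ around the points of an $(n,\epsilon)$-separated set are disjoint. So $s_n(Y_i,\epsilon)e^{-sn}\le P^s_{n,\epsilon/2}(Y_i)$, which is bounded for large $n$. This gives $(*)$.

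Conversely, disjoint closed $d_n$-balls of radius $\epsilon$ have $(n,\epsilon)$-separated centers. If $c(Y_i,\epsilon)\le s<s'$, then
\[
P^{s'}_{N,\epsilon}(Y_i)\le\sum_{n\ge N}s_n(Y_i,\epsilon)e^{-s'n}\to0\qquad(N\to\infty).
\]
Thus $(*)$ implies $\mathcal P^{s'}_\epsilon(Z)=0$ for all $s'>s$ and $\epsilon>0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\nu\in\cM(X,T)$, $s>h(T,\nu)$ and $\epsilon>0$. Then $\nu$ has an open neighborhood $F$ in $\cM(X)$ such that
\[
s_n\big(\{x:P_n(x)\in F\},\epsilon\big)=O(e^{ns}).
\]
\end{lemma}

\begin{proof}
Take a finite partition $\cA$ into sets of diameter at most $\epsilon$ with $\nu$-null boundaries, and $L$ with $H_\nu(\cA^L)<Ls$. Choose a strictly positive probability vector $(p_A)_{A\in\cA^L}$ so close to $(\nu(A))_{A\in\cA^L}$ that the function $\varphi:=-\sum_A(\log p_A)\mathbf 1_A$ has $\int\varphi\,d\nu<Ls$. The atoms of $\cA^L$ also have $\nu$-null boundaries. Hence $\int\varphi\,d\alpha<Ls$ for all $\alpha$ in an open neighborhood $F$ of $\nu$.

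Let $n\geq L$ and $P_n(x)\in F$, so that $\sum_{t<n}\varphi(T^tx)<nLs$. For some $0\le r<L$, the sum over the times $t<n$ with $t\equiv r\pmod L$ is less than $ns$. In other words, the word $(A_t)$ of atoms of $\cA^L$ visited at these times has weight $\prod_tp_{A_t}>e^{-ns}$. For fixed $r$ the weights of all words sum to $1$, so at most $e^{ns}$ words arise in this way.

Such a word determines the $\cA$-itinerary of $x$ on $[r,n)$. Therefore $\{x:P_n(x)\in F\}$ meets at most $L|\cA|^Le^{ns}$ atoms of $\cA^n$. Each of them contains at most one point of an $(n,\epsilon)$-separated set.
\end{proof}

\subsection{Proof of Theorem \ref{thm:P}}

\textbf{First assertion.} By monotonicity, it suffices to prove
\[
\hP(T,G_K)\le\sup_{\mu\in K}h(T,\mu)\le\hP(T,Z_K\cap U).
\]

For the left inequality, assume that the supremum is finite, let $s$ exceed it, and let $\epsilon>0$. Cover $K$ by finitely many of the neighborhoods given by Lemma \ref{lem:upper}, and let $F$ be their union. Then $G_K$ is covered by the sets
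\[
Y_N:=\{x:P_n(x)\in F\text{ for all }n\ge N\},\qquad N\ge1,
\]
and $c(Y_N,\epsilon)\le s$ for each $N$. By Lemma \ref{lem:pack}, $\hP(T,G_K)\le s$.

If the right inequality failed, there would be $\mu\in K$ and $s$ with $\hP(T,Z_K\cap U)<s<h(T,\mu)$. By Lemma \ref{lem:pack}, the set $Z_K\cap U$ would satisfy $(*)$. This contradicts Proposition \ref{prop:key}.

\smallskip
\textbf{Second assertion.} As before, $C_T(X)=X$ and $Z_K\subseteq G_K^T\subseteq G_K$, so the first assertion applies.\qed

\end{document}
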